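# The Boundary Geometric Tensor at Finite Conductance: Critical Distributions and Universal Cubic Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the joint distribution of all components of the boundary quantum geometric tensor (QGT) of a disordered conductor beyond random-matrix theory, in the orthogonal and unitary classes. The first correction is of order $g^{-2}$, where $g$ is the dimensionless conductance. It amounts to a fluctuating linear deformation of the random-matrix tensor, whose covariance is fixed by two lattice sums. This gives the critical QGT distributions in $2+\epsilon$ dimensions in closed form. The Hall term generated by a homogeneous field drops out to all orders in $1/g$. The sample shape does not: Berry curvature and Hall conductance fluctuations have a universal cubic anisotropy, which stays finite at criticality.

*Introduction.—* The quantum geometric tensor combines the metric [1] and the Berry curvature [2] of a family of eigenstates. Werner, Brataas, von Oppen and Zaránd [3] studied it numerically for the three-dimensional Anderson model, with the boundary twists as parameters. They found a two-parameter flow between the orthogonal and unitary critical points, universal critical distributions, and no dependence on the direction of the magnetic field. They also noticed a small cubic anisotropy, which they attributed to the sample shape.

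Analytical distributions of the QGT are available for random matrices. They are known for the Berry curvature [4], for a diagonal element [5], and for the full $2\times2$ tensor in the unitary ensemble [6]. Other work treats small matrices [7] and the spectral edge [8]. For a disordered sample, however, random-matrix theory (RMT) describes only the limit $g\to\infty$. It cannot distinguish a critical state from a metallic one.

Finite-$g$ corrections have been calculated for spectral quantities. Kravtsov and Mirlin [9] introduced the method of integrating out the nonzero diffusion modes, which we use here. It was applied to the level curvature in the orthogonal class in Refs. [10,11]. Those calculations involve one commuting twist and do not give the QGT, which is a property of the eigenvectors.

In this work we make the twists matrix valued and obtain the full QGT distribution through order $g^{-2}$. The derivation is an asymptotic expansion within the diffusive sigma model, as in Refs. [9–11], and is not a mathematical theorem about the lattice model. It is controlled in a good metal and at the critical points in $2+\epsilon$ dimensions. At the three-dimensional critical point it provides only an estimate. All steps are given in the Supplemental Material (SM).

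*Mathematical model.—* We consider spinless fermions with short-range disorder on a periodic cube of side $L$ in $d<4$ dimensions. The mean free path is much shorter than $L$, and diffusion is isotropic. As in the computations of Ref. [3], each hopping in direction $i$ carries the phase $e^{i\phi_i/L}$. With $J_i=\partial H/\partial\phi_i$, the QGT of level $\alpha$ at zero twist is

$$
Q^{ij}_\alpha=\sum_{\gamma\ne\alpha}\frac{\langle\alpha|J_i|\gamma\rangle\langle\gamma|J_j|\alpha\rangle}{(E_\alpha-E_\gamma)^2}. \tag{1}
$$

Its antisymmetric part defines $h_k=i\epsilon_{kij}Q^{ij}$, and we write $h=h_z$. Levels are sampled uniformly from a narrow energy window. Typical values are $X_{\rm typ}=\exp\langle\ln|X|\rangle$. The mean level spacing is $\Delta$, and $g$ is the conductance in units of $e^2/h$. (The variable called $g$ in Ref. [3] is our ${\rm tr}\,Q$.)

*Universality classes and criticality.—* We label the orthogonal and unitary classes by $\beta=1$ and $2$. For $g\to\infty$ the QGT reduces to the RMT tensor

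$$
Q_0^{ij}=\frac{g}{2\pi^2}\sum_m\frac{z_m^{i*}z_m^j}{x_m^2}. \tag{2}
$$

Here $x_m$ are the positions of the other levels relative to a chosen one, in a Wigner–Dyson spectrum of unit spacing. The $z^i_m$ are independent Gaussians of unit variance, real for $\beta=1$ and complex for $\beta=2$.

In $d=2+\epsilon$ the transition occurs at large conductance [13]. To leading order,

$$
g^*_{\beta=1}=\frac1{\pi\epsilon},\qquad g^*_{\beta=2}=\frac1{\pi\sqrt{2\epsilon}} . \tag{3}
$$

An expansion in $1/g$ therefore reaches both critical points.

*Two-parameter QGT scaling theory.—* A weak random vector potential of strength $W_B$ adds one coupling, $\lambda\propto W_BL$. In the crossover regime $g\lambda^2\lesssim1$, the terms of relative order $1/g$ only renormalize $g$ (SM, Sec. V). To this accuracy, $Q/g$ is distributed as in the Pandey–Mehta ensemble [14] with parameter $g\lambda^2$, and

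$$
\frac{d\ln g}{d\ln L}=\epsilon-\frac1{\pi g},\qquad \frac{d\ln\lambda}{d\ln L}=1 . \tag{4}
$$

In a small field $h$ is linear in the field, so $h_{\rm typ}\propto g^{3/2}\lambda$, while $({\rm tr}\,Q)_{\rm typ}\propto g$. Near the orthogonal line these two typical values can thus replace $(g,\lambda)$, and they obey a closed flow. At $g=g^*$ we obtain $h_{\rm typ}\propto L^{y}$ with $y=1+O(\epsilon^2)$. This identifies the measured $y=0.990(11)$ [3] with the known crossover exponent of the sigma model [15].

A homogeneous field also generates a Hall term in the action [16], which depends on the field direction. This term leaves the distribution of $Q$ unchanged to every order in $1/g$ (SM, Sec. V). The direction can then enter only through the classical anisotropy of the diffusion constant, which is negligible in weak fields. This accounts for the insensitivity to the field direction found in Ref. [3].

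*Joint QGT distribution.—* The shape of the distribution first departs from RMT at order $g^{-2}$. Our main result is that, in distribution and up to corrections of order $g^{-3}$ at fixed $Q/g$,

$$
\boxed{\,Q=(1+\sigma)^{1/2}\,Q_0\,(1+\sigma)^{1/2}+c\,\mathbb 1\,}. \tag{5}
$$

The real symmetric matrix $\sigma$ has zero mean and is independent of $Q_0$. For every symmetric matrix $\Gamma$,

$$
\big\langle({\rm tr}\,\sigma\Gamma)^2\big\rangle=u\Big[a\,({\rm tr}\,\Gamma)^2+b\,{\rm tr}\,\Gamma^2+6\kappa\sum_i\Gamma_{ii}^2\Big],\qquad u=\frac1{\beta\pi^4g^2}. \tag{6}
$$

The coefficients depend on two sums over nonzero integer vectors,

$$
\zeta=\sum_{\mathbf n\ne0}\frac1{|\mathbf n|^4},\qquad \kappa=\sum_{\mathbf n\ne0}\frac{n_1^4-3n_1^2n_2^2}{|\mathbf n|^8}>0 . \tag{7}
$$

With $\eta=(\zeta-d\kappa)/[d(d+2)]$, they are

$$
\begin{aligned}
a&=(1-4/d)\,\zeta+6\eta+\delta_{\beta1}\,\zeta/d,\\
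b&=(1-4/d)\,\zeta+12\eta+\delta_{\beta1}\,(1/2-1/d)\,\zeta,\\
c&=\delta_{\beta1}\,\zeta/(8\pi^4g).
\end{aligned} \tag{8}
$$

In three dimensions $\zeta=16.53$ and $\kappa=1.683$. This gives $(a,b)=(4.59,\,6.43)$ for $\beta=1$ and $(-0.92,\,3.68)$ for $\beta=2$.

To use Eq. (5), one expands the desired average to second order in $\sigma$ and first order in $c$. In $d=3$ the form (6) is positive, and $g(1+\sigma)$ can be viewed as a fluctuating conductance tensor. In $d=2$ it is indefinite, and Eq. (5) stands only for this expansion. For $\beta=2$, Eq. (5) holds jointly for any fixed number of neighboring levels, with a common $\sigma$.

Isotropic rescalings have been absorbed in $g$. It can be read off from $\langle Q^{xx}\rangle=g/3$ for $\beta=2$, and from the tail ${\rm Prob}(Q^{xx}>t)\simeq g/12t$ for $\beta=1$. No other parameter enters.

*Critical QGT distributions.—* For a unit vector $\mathbf e$, let $x=2\,\mathbf e\cdot Q\mathbf e/g$. In this normalization the RMT densities of Ref. [5] read

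$$
P_1(x)=\frac{1+x}{6x^3}\,e^{-1/2x},\qquad
P_2(x)=\frac{e^{-1/x}}{3\sqrt\pi\,x^{5/2}}\Big(\frac34+\frac1x+\frac1{x^2}\Big). \tag{9}
$$

By Eq. (5), $x$ is multiplied by $1+\mathbf e\cdot\sigma\mathbf e$ and shifted by $2c/g$. Hence

$$
P(x)=P_\beta+\frac{u\,v_{\mathbf e}}2\,(x^2P_\beta)''-\delta_{\beta1}\frac{u\zeta}4P_1',\qquad v_{\mathbf e}=a+b+6\kappa\sum_ie_i^4 . \tag{10}
$$

For $\beta=2$, the curvature $\mathbf e\cdot\mathbf h$ is multiplied by

$$
s_{\mathbf e}=\sqrt{\det(1+\sigma_\perp)}, \tag{11}
$$

where $\sigma_\perp$ is the $2\times2$ block in the plane normal to $\mathbf e$. For the $xy$ plane,

$$
s-1\simeq\tfrac12(\sigma_{xx}+\sigma_{yy})-\tfrac18(\sigma_{xx}-\sigma_{yy})^2-\tfrac12\sigma_{xy}^2 .
$$

In terms of the RMT density $p_0(h)$ of Refs. [4,6], we therefore find

$$
p(h)=p_0+\frac u2(b+3\kappa)\,(hp_0)'+\frac u4(2a+b+6\kappa)\,(h^2p_0)''. \tag{12}
$$

These corrections preserve the tail exponent $(\beta+3)/2$, in agreement with the critical data of Ref. [3].

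At the critical points (3), the expansion parameter is $u^*=\epsilon^{2/\beta}/\pi^2$, and the lattice sums may be taken at $d=2$:

$$
\zeta_2=\tfrac23\pi^2G=6.027,\qquad \kappa_2=\frac{\Gamma(1/4)^8}{1920\pi^2}=1.576 .
$$

Here $G$ is Catalan's constant. For $\mathbf e$ at an angle $\theta$ to a sample axis, Eqs. (10) and (12) become

$$
P^*(x)=P_\beta+\frac{\epsilon^{2/\beta}}{8\pi^2}\Big\{\big[(5-2\beta)\zeta_2+6\kappa_2\cos4\theta\big](x^2P_\beta)''-2\delta_{\beta1}\zeta_2P_1'\Big\}+O(\epsilon^{3/\beta}), \tag{13}
$$

$$
p^*(h)=p_0+\frac{G\epsilon}{6}\,(hp_0)'+O(\epsilon^{3/2}). \tag{14}
$$

Both are independent of $L$ and of the disorder. The coefficient $2a+b+6\kappa$ vanishes in the unitary class at $d=2$. At order $\epsilon$ the critical Berry curvature therefore keeps its RMT shape and only shrinks relative to $g^*$. The distribution of the metric changes shape and acquires a fourfold angular dependence.

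*Anisotropy of the Hall conductance fluctuations.—* In three dimensions, Eq. (11) gives $\langle\ln s_{\mathbf e}\rangle=-\frac14\langle{\rm tr}\,\sigma_\perp^2\rangle$, where

$$
{\rm tr}\,\sigma_\perp^2={\rm tr}\,\sigma^2-2\,\mathbf e\cdot\sigma^2\mathbf e+(\mathbf e\cdot\sigma\mathbf e)^2 .
$$

By cubic symmetry, only the average of the last term depends on $\mathbf e$, and it equals $uv_{\mathbf e}$. Comparing a body diagonal with an axis, we obtain

$$
\ln\frac{h_{\rm typ}^{[111]}}{h_{\rm typ}^{[100]}}
=\frac12\ln\frac{x_{\rm typ}^{[111]}}{x_{\rm typ}^{[100]}}
=\frac{\kappa}{2\pi^4g^2}=\frac{0.00864}{g^2}, \tag{15}
$$

up to $O(g^{-3})$. The anisotropy decays as $L^{-2}$ in the metal. At a critical point $g$ is independent of $L$, and the anisotropy does not decay.

Reference [3] reports the critical values $h^{[111]}_{\rm typ}=0.01769(11)$ and $h^{[100]}_{\rm typ}=0.01683(13)$. Their logarithmic ratio, $0.05(1)$, has the predicted sign and corresponds to $g\approx0.4$ in Eq. (15).

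An independent estimate of $g$ comes from the trace. Equation (9) gives $(Q_0^{xx})_{\rm typ}=0.21g$, so concavity of the logarithm implies $0.63g\lesssim({\rm tr}\,Q_0)_{\rm typ}\le g$. The measured value $0.222$ then places $g$ between $0.22$ and $0.35$. The two estimates are of the same size, which is all one can expect at such a small conductance.

When $m$ further levels are filled, the Hall conductance of the closed sample changes by $\delta\mathbf G_H=(e^2/\hbar)\sum_\alpha\mathbf h(\alpha)$. These levels share the same $\sigma$. Thus $\mathbf e\cdot\delta\mathbf G_H$ equals $s_{\mathbf e}$ times an RMT variable whose law does not depend on $\mathbf e$. For every fixed $m$, the typical Hall conductance fluctuation has the same anisotropy (15) as $h_{\rm typ}$.

*Conclusions.—* We have obtained the joint QGT distribution at the first order that distinguishes a conductor from a random matrix, and with it the critical distributions in $2+\epsilon$ dimensions. The result sharpens the prediction of isotropic Hall conductance fluctuations in Ref. [3]. They do not depend on the field direction, but they depend in a universal and calculable way on the orientation relative to the sample. Equation (15), including the factor of two between metric and curvature, can be tested in the metallic phase without fitting. The $g^{-2}$ correction inside the orthogonal–unitary crossover remains open, as does a controlled treatment of the three-dimensional critical point.

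---

# Supplemental Material

## I. Generating function for the boundary geometric tensor

We introduce $n$ retarded and $n$ advanced bosonic flavors, each with a fermionic partner. We replace the twists $\phi_i$ by matrices $\Phi_i$ in flavor space, so that

$$
H(\Phi)=H+J_i\Phi_i+J_{ij}\Phi_i\Phi_j+\dots
$$

Repeated indices are summed. The generating function is

$$
Z=\big\langle{\rm Sdet}^{-1}[E+\Delta\,\omega-H(\Phi)]\big\rangle . \tag{S1}
$$

The matrix $\omega$ is diagonal, with equal entries for partners. The $\Phi_i$ have only off-diagonal entries, all in the bosonic block. With ${\rm Str}={\rm tr}_B-{\rm tr}_F$, we thus have ${\rm Str}\,\omega={\rm Str}\,\Phi_i={\rm Str}\,\omega\Phi_i=0$.

Take two flavors $1,2$ with energies $z,z'$, and let $G(z)=(z-H)^{-1}$. Before averaging, the coefficient of $\Phi_i^{12}\Phi_j^{21}$ in Eq. (S1) is

$$
\Pi^{ij}(z,z')={\rm tr}\,[G(z)J_iG(z')J_j]+{\rm tr}\,[G(z)J_{ij}+G(z')J_{ji}] . \tag{S2}
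$$

The determinant factorizes over disjoint pairs of flavors, so $Z$ generates all joint moments of $\Pi$.

The residue of $\Pi$ at $z=E_\alpha$ is $\langle\alpha|J_iG(z')J_j+J_{ij}|\alpha\rangle$. Its Laurent expansion around $z'=E_\alpha$ gives

$$
Q_\alpha^{ij}=-\mathop{\rm Res}_{z'=E_\alpha}\ \mathop{\rm Res}_{z=E_\alpha}\frac{\Pi^{ij}(z,z')}{(z'-E_\alpha)^2}. \tag{S3}
$$

The second-order vertex $J_{ij}$ drops out. Two ensembles with the same $Z$ for all $n$ therefore have the same QGT statistics. We construct a matrix ensemble whose $Z$ agrees with Eq. (S1) through order $g^{-2}$. As usual, the resulting expansion applies at fixed $Q/g$ and omits contributions exponentially small in $g$.

In the diffusive regime, $Z=\int DM\,e^{-S}$, with the standard action [12]

$$
S=\frac\beta2\int_{[0,1]^d}d^dx\ {\rm Str}\Big[-\frac g8(D_iM)^2-i\pi\omega M\Big],\qquad D_i=\partial_i+i[\Phi_i,\cdot\,]. \tag{S4}
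$$

The coupling to $\Phi_i$ is fixed by gauge invariance in flavor space. The bare value of $g$ is $2\pi D/L^2\Delta$, where $D$ is the diffusion constant. The field is $M=U\Lambda U^{-1}$, with $\Lambda=\pm1$ on retarded and advanced flavors, and ${\rm Str}\,1={\rm Str}\,\Lambda=0$.

For $\beta=1$, flavor space is doubled by time reversal: $\Phi_i\to{\rm diag}(\Phi_i,-\Phi_i^T)$ and $\omega\to{\rm diag}(\omega,\omega)$. The associated transposition, denoted by a bar, leaves $M$, $\Lambda$ and $\omega$ fixed and reverses the sign of $\Phi_i$. In particular, ${\rm Str}\,\Phi_iM=0$ for $\beta=1$.

## II. Integration over the nonzero modes

Following Ref. [9], we write $U=Te^{X(x)}$. Here $T$ is constant, while $X$ anticommutes with $\Lambda$ and has zero spatial mean. For $\beta=1$ we also have $\bar X=-X$. In Secs. II–IV, $M$ denotes the zero mode $T\Lambda T^{-1}$.

Let $\parallel$ and $\perp$ denote the parts of a matrix that commute and anticommute with $\Lambda$. We define

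$$
A_i=(T^{-1}\Phi_iT)^\parallel,\qquad B_i=(T^{-1}\Phi_iT)^\perp,\qquad m=-\frac{2\pi i}g\,\Lambda\,(T^{-1}\omega T)^\parallel,
$$

$$
Y_{ij}={\rm Str}\,\Phi_iM\Phi_jM,\qquad \mu={\rm Str}\,m=-\frac{2\pi i}g\,{\rm Str}\,\omega M .
$$

Inside a supertrace we may substitute $A_i,B_i\to\frac12(\Phi_i\pm M\Phi_iM)$ and $\Lambda\to M$. The zero-mode action is

$$
S_0=\frac{\beta g}4\,(\mu-{\rm Str}\,B_iB_i)=\frac{\beta g}8\,({\rm tr}\,Y+2\mu-{\rm Str}\,\Phi_i\Phi_i). \tag{S5}
$$

**Power counting.** The relevant sources are $\omega\sim1$ and $\Phi\sim g^{-1/2}$. We assign degree 1 to $\Phi$ and degree 2 to $\omega/g$. An $\ell$-loop term of degree $p$ is then of order $g^{1-\ell-p/2}$, and $p$ is even by inversion symmetry. Through order $g^{-2}$ we need the terms of degree 2 at one and two loops, and those of degree 4 at one loop. The Jacobian of the parametrization does not depend on the sources, so it first contributes at two loops.

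By flavor and cubic symmetry, every term of degree 2 is a combination of

$$
{\rm tr}\,Y,\qquad \mu,\qquad {\rm Str}\,\Phi_i\Phi_i,\qquad {\rm Str}\,\Phi_i\Phi_iM,\qquad ({\rm Str}\,\Phi_iM)^2 . \tag{S6}
$$

The first two are absorbed in $g$ and $\Delta$. Section III shows that the others do not affect $Q$. No two-loop coefficient is therefore needed.

**Quadratic action.** Let $j_i=U^{-1}(\partial_i+i\Phi_i)U$. The gradient term in the bracket of Eq. (S4) equals $\frac g2(j_i^\perp)^2$ under the supertrace, and

$$
j_i^\perp=iB_i+\partial_iX+i[A_i,X]+\tfrac i2[[B_i,X],X]+O(X^3).
$$

Terms linear in $X$ vanish because $X$ has zero mean. The quadratic action is $\frac{\beta g}4\int{\rm Str}\,X\mathcal LX$. At wave vector $\mathbf q=2\pi\mathbf n$,

$$
\begin{aligned}
\mathcal L&=q^2+2q\,\mathcal A+\mathcal V,\qquad \mathcal AX=[A_q,X],\qquad A_q=\hat q_iA_i,\\
\mathcal VX&=\{N,X\}-2A_iXA_i+2B_iXB_i,\qquad N=A_iA_i-B_iB_i+m .
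\end{aligned} \tag{S7}
$$

Let Tr denote the graded trace over the space of matrices $X$. Expanding $\frac12\sum_{\mathbf q\ne0}{\rm Tr}\ln\mathcal L$ gives the terms of degree 2 and 4:

$$
S^{(2)}=\frac12\sum_{\mathbf q\ne0}\frac{{\rm Tr}(\mathcal V-2\mathcal A^2)}{q^2},\qquad
S^{(4)}=-\frac14\sum_{\mathbf q\ne0}\frac{{\rm Tr}(\mathcal V^2-8\mathcal V\mathcal A^2+8\mathcal A^4)}{q^4}. \tag{S8}
$$

The second sum converges for $d<4$.

**Traces.** For the map $X\mapsto CXC'$,

$$
{\rm Tr}=\begin{cases}
\frac\beta4\,[{\rm Str}\,C\ {\rm Str}\,C'-{\rm Str}\,\Lambda C\ {\rm Str}\,\Lambda C'], & C,C'\text{ of type }\parallel,\\[2pt]
-\frac12\,\delta_{\beta1}\,{\rm Str}\,C\bar C', & C,C'\text{ of type }\perp .
\end{cases} \tag{S9}
$$

The first line is the sum over the two off-diagonal blocks of $X$. For $\beta=1$, the projector $X\mapsto\frac12(X-\bar X)$ halves this sum and produces the second line. Pure left or right multiplications have zero trace.

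## III. From the zero-mode action to a matrix ensemble

Consider the ensemble

$$
H_0+\sum_wV_w\otimes w(\Phi).
$$

Here $H_0$ is a large Wigner–Dyson matrix with unit level spacing, and $w$ runs over words in the $\Phi_i$. The vertices $V_w$ are independent of $H_0$ and have a basis-invariant joint law. For $\beta=1$, the combinations of words that are even or odd under the bar couple to real symmetric or imaginary antisymmetric vertices, respectively.

By invariance, the cumulant generating function $\ln\langle\exp\sum_w{\rm tr}\,K_wV_w\rangle$ depends only on traces of products of the $K_w$. Now write the determinant as a Gaussian integral over supervectors $\Psi_r$, where $r$ labels the rows of $H_0$. The vertices enter the exponent as ${\rm tr}\,K_wV_w$, with $(K_w)_{rr'}\propto\bar\Psi_{r'}w\Psi_r$.

By cyclicity, traces of products of the $K_w$ become supertraces containing $\sum_r\Psi_r\bar\Psi_r$. The average over $H_0$ pins this matrix to a multiple of $M$. The contribution of the vertices to $-S$ is therefore their cumulant generating function, with the substitution

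$$
{\rm tr}\,K_{w_1}\cdots K_{w_k}\ \longleftrightarrow\ \Big(-\frac{i\pi\beta}2\Big)^k\,{\rm Str}\,w_1M\cdots w_kM . \tag{S10}
$$

The constant follows from the fact that $V_w=1$ is the shift $\omega\to\omega-w$.

Gaussian vertices $V_i$ with off-diagonal variance $v^2$ have the generating function $(v^2/\beta)\,{\rm tr}\,K_iK_i$. Comparison with Eq. (S5) gives $v^2=g/2\pi^2$, which is Eq. (2). Corrections to the action correspond to corrections to the cumulants. We use them only perturbatively, so they need not define a positive measure.

Three rules follow.

**(i) Terms that drop out.** By Eq. (S3), $Q_\alpha$ depends only on $H_0$ and on the off-diagonal elements of the $V_i$. Their marginal law is found by setting ${\rm tr}\,K_i=0$ and $K_w=0$ for all longer words. Any term with a factor ${\rm Str}\,\Phi_iM$, or with a word of length at least 2 between successive $M$'s, can thus be discarded. The same holds for terms with an $M$-independent factor such as ${\rm Str}\,\Phi_i\Phi_j$, which describe a random constant added to $\Pi$.

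**(ii) Factors of $\mu$.** These are generated by a random rescaling $\omega\to(1+\rho)\omega$, which is a change of the energy unit. It leaves $Q_\alpha$ unchanged and weights each sample by its level density $1+\rho$.

**(iii) Integration by parts.** Let $\xi$ be a $\perp$ matrix that is quadratic in $\Phi$ and built covariantly from $A_i$, $B_i$ and $\Lambda$. Then $\delta T=T\xi$ defines a vector field on the zero-mode manifold, and

$$
\int dM\,(\delta S_0-{\rm div}\,\xi)\,e^{-S_0}=0 .
$$

A term $\delta S_0/g$ in $S^{(4)}$ can therefore be replaced by ${\rm div}\,\xi/g$. The latter has the form (S6) and the size of a two-loop term, so it is absorbed or discarded with those terms.

## IV. Derivation of the joint distribution

### Double-trace terms

We first apply the upper line of Eq. (S9).

Products with factors of degrees 1 and 3 contain either ${\rm Str}\,A_i=0$ or ${\rm Str}\,\Lambda A_i={\rm Str}\,\Phi_iM$. They vanish for $\beta=1$. For $\beta=2$, those without $\omega$ drop out by rule (i). The only one that contains $\omega$ is ${\rm Str}\,\Phi_iM\ {\rm Str}\,\Lambda mA_i$. Since ${\rm Str}\,\omega\Phi_i=0$, it is proportional to $\delta\mu$ for $\xi=({\rm Str}\,\Phi_iM)\Lambda B_i$. Rule (iii) turns it into ${\rm Str}\,\Phi_iM$ times a cubic in $\Phi$, and it also drops out.

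Now consider products of two factors of degree 2. The traces containing $\Lambda$ reduce to ${\rm Str}\,\Phi_i\Phi_jM$ and ${\rm Str}\,\omega$, and are discarded. In the others, rule (i) allows the replacements

$$
{\rm Str}\,A_iA_j\to\tfrac12Y_{ij},\qquad {\rm Str}\,B_iB_j\to-\tfrac12Y_{ij},\qquad {\rm Str}\,N\to{\rm tr}\,Y+\mu .
$$

Write $Y_q=\hat{\mathbf q}\cdot Y\hat{\mathbf q}$, and likewise $(Y^2)_q$. The relevant parts of the three operators and their traces are:

| Operator | Relevant part | Trace |
|---|---|---|
| $\mathcal V^2$ | $2NXN+4A_iA_jXA_jA_i+4B_iB_jXB_jB_i$ | $\frac\beta2[({\rm tr}\,Y+\mu)^2+{\rm tr}\,Y^2]$ |
| $\mathcal V\mathcal A^2$ | $NXA_q^2+A_q^2XN+4A_iA_qXA_qA_i$ | $\frac\beta4[({\rm tr}\,Y+\mu)Y_q+(Y^2)_q]$ |
| $\mathcal A^4$ | $6A_q^2XA_q^2$ | $\frac{3\beta}8Y_q^2$ |

They contribute $-\frac\beta8\sum q^{-4}F_q$ to the action, where

$$
F_q=({\rm tr}\,Y+\mu)^2+{\rm tr}\,Y^2-4({\rm tr}\,Y+\mu)Y_q-4(Y^2)_q+6Y_q^2 . \tag{S11}
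$$

We compare this with an ensemble in which the $V_i$ are Gaussian with covariance $v^2(1+\sigma)_{ij}$ and the level density is $1+\rho$. Its action differs from $S_0$ by $\frac{\beta g}8({\rm tr}\,\sigma Y+2\rho\mu)$. Averaging over $\sigma$ and $\rho$ reproduces the contribution above if

$$
\big\langle({\rm tr}\,\sigma Y+2\rho\mu)^2\big\rangle=\frac{16}{\beta g^2}\sum_{\mathbf q\ne0}\frac{F_q}{q^4}=u\sum_{\mathbf n\ne0}\frac{F_q}{|\mathbf n|^4}. \tag{S12}
$$

The weight $1+\rho$ of rule (ii) shifts the mean of $\sigma$ by $\langle\rho\sigma\rangle$. This is a multiple of the identity, and we absorb it in $g$.

It remains to set $\mu=0$ in Eq. (S12). Cubic symmetry gives

$$
\sum_{\mathbf n\ne0}\frac{\hat q_i\hat q_j}{|\mathbf n|^4}=\frac\zeta d\,\delta_{ij},\qquad
\sum_{\mathbf n\ne0}\frac{Y_q^2}{|\mathbf n|^4}=\eta\,[({\rm tr}\,Y)^2+2\,{\rm tr}\,Y^2]+\kappa\sum_iY_{ii}^2 .
$$

Here $\eta=\sum n_1^2n_2^2/|\mathbf n|^8$, and the choice $Y=\mathbb 1$ shows that $d(d+2)\eta+d\kappa=\zeta$. This establishes Eqs. (5)–(8) for $\beta=2$. No particular level was singled out, so the result holds jointly for neighboring levels.

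### Single-trace terms in the orthogonal class

For $\beta=1$, terms with exactly one factor $B_iXB_i$ contribute through the lower line of Eq. (S9). Using $\bar A_i=-A_i$, $\bar B_i=-B_i$ and $\bar N=N$, we find

$$
{\rm Tr}\,\mathcal V^2\supset4\,{\rm Str}(B_iB_iN+B_iA_jB_iA_j),\qquad {\rm Tr}\,\mathcal V\mathcal A^2\supset{\rm Str}\{A_q,B_i\}^2 .
$$

After the cubic average, these add $-\frac14\mathcal T\sum q^{-4}$ to the action, with

$$
\mathcal T=(2-8/d)\,{\rm Str}\{A_j,B_i\}^2-4\,{\rm Str}(B_iB_i)^2+4\,{\rm Str}\,mB_iB_i . \tag{S13}
$$

To treat the last term, we apply rule (iii) with $\xi=[A_i,B_i]$. We have

$$
T^{-1}[\Phi_i,[\Phi_i,M]]\,T=[\xi,\Lambda]+4B_iB_i\Lambda,\qquad
\delta S_0=\frac g4\,(\delta\mu+2\,{\rm Str}\,\xi^2).
$$

Together these give

$$
4\,{\rm Str}\,mB_iB_i\ \to\ 2\,{\rm Str}\,\xi^2-\frac{2\pi i}g\,{\rm Str}\,M[\Phi_i,[\Phi_i,\omega]] . \tag{S14}
$$

The second term of Eq. (S14) is equivalent to the following replacement in $S_0$:

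$$
\omega\to\omega-\frac c2\,[\Phi_i,[\Phi_i,\omega]],\qquad c=\frac2g\sum_{\mathbf q\ne0}q^{-4}=\frac{\zeta}{8\pi^4g}.
$$

It adds $c\,\delta_{ij}(z-z')\,{\rm tr}[G(z)-G(z')]$ to $\Pi^{ij}$. By Eq. (S3), it adds $c\,\delta_{ij}$ to $Q^{ij}$.

The remaining terms are quartic in $\Phi$. By rule (i), only the traces

$$
(ijkl)={\rm Str}\,\Phi_iM\Phi_jM\Phi_kM\Phi_lM
$$

matter. Such a trace occurs with coefficient $\frac18$ in words of type $ABAB$ or $BBBB$, and with $-\frac18$ in words of type $AABB$. Therefore

$$
{\rm Str}\{A_j,B_i\}^2\to\tfrac14[(ijij)-(iijj)],\qquad {\rm Str}(B_iB_i)^2\to\tfrac18(iijj),\qquad {\rm Str}\,\xi^2\to\tfrac12(iijj),
$$

and

$$
\mathcal T\to(1/2-2/d)\,(ijij)+(2/d)\,(iijj). \tag{S15}
$$

By Eq. (S10), this is a fourth cumulant of the current matrix elements.

A single $Q_\alpha$ involves only row $\alpha$ of the $V_i$. The law of that row is generated by $K_i=i(|\alpha\rangle\langle k_i|-|k_i\rangle\langle\alpha|)$, with real vectors $k_i$ orthogonal to $|\alpha\rangle$. For these sources,

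$$
K_iK_j=\langle k_i|k_j\rangle\,|\alpha\rangle\langle\alpha|+|k_i\rangle\langle k_j| ,
$$

so that

$$
{\rm tr}\,K_iK_jK_kK_l=\tfrac14\,({\rm tr}\,K_iK_j\ {\rm tr}\,K_kK_l+{\rm tr}\,K_jK_k\ {\rm tr}\,K_lK_i).
$$

We may thus replace $(ijkl)$ by $\frac14(Y_{ij}Y_{kl}+Y_{jk}Y_{li})$. Equation (S15) then amounts to

$$
F_q\to F_q+(1/2-1/d)\,{\rm tr}\,Y^2+({\rm tr}\,Y)^2/d . \tag{S16}
$$

These are the $\delta_{\beta1}$ terms of $a$ and $b$. This completes the derivation of Eqs. (5)–(8).

## V. Magnetic field terms

**Random field.** A short-range random vector potential adds

$$
-\frac g{16}\int{\rm Str}\,(i\lambda[\tau_3,M])^2
$$

to the orthogonal action [11,12]. Here $\tau_3$ acts in time-reversal space and $\lambda^2\propto W_B^2L^2$. This is the gradient term for an extra direction $i=0$, with $q_0=0$ and $\Phi_0=\lambda\tau_3$. Section II therefore applies unchanged.

Equations (S8) and (S9) give

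$$
S^{(2)}=\frac12\sum_{\mathbf q\ne0}q^{-2}\sum_{i\ge0}{\rm Str}\,B_i^2 .
$$

Comparison with Eq. (S5) shows that this is the weak-localization correction $g\to g-2\sum q^{-2}$, with no change in $\lambda$. Near two dimensions $\sum q^{-2}\simeq(\ln L)/2\pi$, and Eq. (4) follows.

**Homogeneous field.** The additional two-derivative terms of the unitary action are the Hall term $\int{\rm Str}\,M[D_kM,D_lM]$ [16] and the field-strength term $\int{\rm Str}\,M[\Phi_k,\Phi_l]$. From the definition of $j_k$,

$$
{\rm Str}\,M[D_kM,D_lM]=-4\,{\rm Str}\,\Lambda[j_k,j_l],\qquad
\partial_kj_l-\partial_lj_k+[j_k,j_l]=-U^{-1}[\Phi_k,\Phi_l]U .
$$

Every configuration in the loop expansion has a periodic $U$, so total derivatives integrate to zero. Hence

$$
\int{\rm Str}\,M[D_kM,D_lM]=4\int{\rm Str}\,M[\Phi_k,\Phi_l]. \tag{S17}
$$

Both terms are thus a shift of $\omega$ by a multiple of $[\Phi_k,\Phi_l]$. Equivalently, they add a multiple of the identity to $J_{kl}-J_{lk}$. This leaves Eq. (S3) unchanged, at every order in $1/g$.

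## VI. Lattice sums and checks

**Lattice sums.** We use $|\mathbf n|^{-8}=\frac16\int_0^\infty t^3e^{-t|\mathbf n|^2}dt$. The fourth cumulant of the weight $e^{-tn^2}$ on the integers is $\vartheta_2^4\vartheta_4^4/8$, where the Jacobi theta functions have nome $e^{-t}$. Therefore

$$
\kappa=\frac1{48}\int_0^\infty t^3\,\vartheta_3^d\,\vartheta_2^4\,\vartheta_4^4\,dt>0 .
$$

For $d=3$, the modular transformation $t\to\pi^2/t$ gives the rapidly convergent form

$$
\kappa=\frac{\pi^4}6\int_1^\infty(s^3+s^{1/2})\,(2e^{-\pi s}-4e^{-2\pi s}-16e^{-3\pi s}+32e^{-4\pi s}+\dots)\,ds=1.683 .
$$

For $d=2$, $\kappa$ is half the classical Eisenstein sum $\sum(n_1+in_2)^{-4}=\Gamma(1/4)^8/960\pi^2$. The values of $\zeta$ are standard Epstein zeta values.

**Level density.** Setting $Y=0$ in Eq. (S12) gives $\langle\rho^2\rangle=u\zeta/4$. This is the Altshuler–Shklovskii variance [17].

**The shift $c$.** The frequency-dependent weak-localization correction is $\delta g(\omega)=-2\sum(q^2-2\pi i\omega/g)^{-1}$. Through the distant levels in Eq. (1), it contributes

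$$
\int\frac{d\omega}{2\pi^2\omega^2}\,{\rm Re}\,[\delta g(\omega)-\delta g(0)]=\frac2g\sum_{\mathbf q\ne0}q^{-4}.
$$

This equals the value of $c$ found in Sec. IV.

**Level curvature for $\beta=1$.** This check tests the single-trace terms. In RMT, the curvature $k=\pi\,\partial_{\phi_x}^2E_\alpha/g\Delta$ has the density $f=\frac12(1+k^2)^{-3/2}$. Let $t=\hat q_x^2$.

First, $k$ is multiplied by $(1+\sigma_{xx})/(1+\rho)$. By Eqs. (S12) and (S16), this factor has variance

$$
\frac u4\sum_{\mathbf n\ne0}\frac{7-24t+24t^2}{|\mathbf n|^4}.
$$

Second, unlike $Q$, the curvature contains the additive term $2\pi(V_{xx})_{\alpha\alpha}/g$. The terms that govern it in the numerator of $S^{(4)}$, after Eq. (S14) is used, are

$$
-\tfrac32(1-8t+8t^2)\,({\rm Str}\,\Phi_x^2M)^2-(3-4t)\,{\rm Str}(\Phi_x^2M)^2 .
$$

By Eq. (S10), the additive term has variance

$$
\frac u4\sum_{\mathbf n\ne0}\frac{9-32t+24t^2}{|\mathbf n|^4}.
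$$

Since $f''=-(k^2f)''-(kf)'$, the two variances enter the change of shape with opposite signs. Apart from a rescaling of $k$,

$$
\delta f=\frac{u\zeta}4\Big(\frac4d-1\Big)(k^2f)'' .
$$

This coincides with Eqs. (2.1) and (2.2) of Basu *et al.* [11], whose conductance equals our $g/2\pi$.
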